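\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\begin{document}

\title{The homotopy types of $SU(n)$-gauge groups for almost all $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $n$ outside a set of density zero, we classify the $SU(n)$-gauge
groups over a closed simply-connected four-manifold $M$ at every prime,
including $2$. Those with second Chern classes $k$ and $k'$ are locally
homotopy equivalent exactly when $(d,k)=(d,k')$, where $d=2n(n^2-1)$ if $M$
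is spin and $d=n(n^2-1)$ if it is not. In the non-spin case this holds for
every even $n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed simply-connected four-manifold. A principal
$SU(n)$-bundle over $M$ is determined by its second Chern class $k\in\Z$.
Write $\G_k(M)$ for its \emph{gauge group}, the group of bundle automorphisms
covering the identity. By a theorem of Crabb and Sutherland~\cite{CS}, only
finitely many homotopy types occur as $k$ varies, and the basic problem is to
list them. Say that the gauge groups are \emph{classified by $d$} if
$\G_k(M)$ and $\G_{k'}(M)$ are homotopy equivalent at every prime precisely
when the greatest common divisors $(d,k)$ and $(d,k')$ agree.

Over $S^4$, the gauge groups for $SU(2)$, $SU(3)$ and $SU(5)$ are classified
by $12$, $24$ and $120$ \cite{K,HK,Th3}. Over non-spin manifolds, those for
$SU(2)$ and $SU(3)$ are classified by $6$ and $12$ \cite{KT,Th2}. Cutler and
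Theriault~\cite{CT} showed that the loop spaces of the $SU(4)$-gauge groups
over $S^4$ are classified by $60$. In general rank there are necessary
conditions~\cite{HK,So}, and a $p$-local classification by $n(n^2-1)$ when
$p$ is odd and $n<(p-1)^2+1$ \cite{KKT,Th4}.

Behind these results is the order of the Samelson product
$\langle i,1\rangle\colon S^3\wedge SU(n)\to SU(n)$ of the bottom cell with
the identity. The known cases led So~\cite[Section 4]{So} to suggest that this
order may be $n(n^2-1)$ for all $n>2$. We show that it almost never is, and
solve the classification problem in almost every rank.

\begin{theorem}\label{types}
For $n\geq3$ the order of $\langle i,1\rangle$ is $n(n^2-1)$ or $2n(n^2-1)$.
Let $\mathcal E$ be the set of $n\geq3$ for which it is $n(n^2-1)$. The
following hold:
\begin{enumerate}
\item $\mathcal E$ has natural density zero, and indeed its closure in the
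$2$-adic integers $\Z_2$ has Haar measure zero;
\item if $M$ is spin, the $SU(n)$-gauge groups over $M$ are classified by
$2n(n^2-1)$ for $n\notin\mathcal E$ and by $n(n^2-1)$ for $n\in\mathcal E$;
\item if $M$ is not spin, they are classified by $n(n^2-1)$ whenever $n$ is
even or $n\notin\mathcal E$.
\end{enumerate}
\end{theorem}

Some exceptional set is necessary, since $3,5\in\mathcal E$. We do not
determine $\mathcal E$: part~(a) is proved by compactness, and the proof does
not decide whether a prescribed $n$ lies in it.

The upper bound on the order comes from a family of embeddings
$U(n)\to U(n+2)$ parametrized by $\C P^2$. This is a version, on the whole
unitary group, of the map of Toda~\cite{To} used in~\cite{Th4}. As
in~\cite{CT}, the stable splitting of Stiefel manifolds~\cite{M,Cr} gives
control over a top cell. The main work is in the lower bound. Instead of
testing on suspensions, as in~\cite{HK,So}, we use quadratic terms in Chern
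classes to turn a null homotopy of $n(n^2-1)\langle i,1\rangle$ into a
bilinear form on Laurent series. When $n$ converges to a sufficiently general
$2$-adic integer, these forms have a limit which is rigid enough to be ruled
out.

\section{Reduction to the order of a Samelson product}\label{sec:reduce}

From now on $n\geq3$, $G=SU(n)$ and $N=n(n^2-1)$. By~\cite{AB,G}, $B\G_k(M)$
is a component of $\mathrm{Map}(M,BG)$, so $\G_k(M)$ is the homotopy fibre of
the connecting map of the evaluation fibration. For $M=S^4$ this map is
$k\partial_1\colon G\to\Omega_0^3G$, where $\partial_1$ is adjoint to
$\langle i,1\rangle$~\cite{L}. In general it is $k\partial_1$ followed by the
map induced by the pinch $M\to S^4$ (see~\cite{Th2,So}). Hence, if
$a\colon S^3\to\bigvee_rS^2$ attaches the top cell of $M$, then $\G_k(M)$ is
the homotopy fibre of
\[\Psi_k=k\partial_1-a^*\colon G\times(\Omega^2G)^r\longrightarrow\Omega^3_0G.\]

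Call a class in $[\Sigma^4X,Y]$ an \emph{$\eta$-multiple} if it factors
through $\eta\wedge1\colon S^4\wedge X\to S^3\wedge X$. Such classes form a
subgroup annihilated by $2$. Regard $\partial_1$ as an element of
$[\Sigma^4G,BG]$, and let $d(M)$ be its order modulo the image of $a^*$. That
image is zero if $M$ is spin, and otherwise consists of the $\eta$-multiples.
We use the following known lower bound.

\begin{lemma}\label{known}
There is a connected finite complex $X$ of dimension $2n-2$ with only even
cells, and a map $\epsilon\colon\Sigma X\to G$, such that $N$ divides the
order of $\partial_1\circ\epsilon$. For $n$ even this remains true modulo
$\eta$-multiples.
\end{lemma}

\begin{proof}
For $n$ odd take $X=\Sigma^{2n-6}\C P^2$ and the map of~\cite{HK}, as recalled
in~\cite[proof of Lemma 2.1]{CT}. For $n$ even take $X=\C P^{n-1}$ and
apply~\cite[Section 4]{So}.
\end{proof}

Call $\alpha\in\Z_2$ \emph{admissible} if its binary expansion has infinitely
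many ones and arbitrarily long runs of zeros. The next two theorems are
proved in Sections~\ref{sec:upper} and~\ref{sec:proof}.

\begin{theorem}\label{upper}
The class $N\partial_1$ is an $\eta$-multiple. In particular,
$2N\partial_1=0$.
\end{theorem}

\begin{theorem}\label{lower}
If $\alpha$ is admissible, there is no sequence of integers $n\geq3$ such that
$N\partial_1=0$ for each $n$ and $-n\to\alpha$ in $\Z_2$.
\end{theorem}

Assuming these, we deduce Theorem~\ref{types}. Sufficiency in the next
statement is due to Theriault~\cite{Th1} and So~\cite{So}.

\begin{proposition}\label{classify}
There is a $p$-local equivalence $\G_k(M)\simeq\G_{k'}(M)$ if and only if
$(d(M),k)$ and $(d(M),k')$ have the same $p$-component.
\end{proposition}

\begin{proof}
Localize at $p$. If $d(M)$ divides $k$, then $k\partial_1$ lifts through
$a^*$, and a shear of the domain changes $\Psi_k$ into $\Psi_0$. If $u$ is
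prime to $p$, then $u\circ\Psi_k\simeq\Psi_{uk}\circ(1\times u)$ and the power
maps $u$ are equivalences. This proves sufficiency.

Conversely, let $X$ be a connected finite complex of dimension $2n-2$ with
even cells. Then $[X,G]=0$, while $[\Sigma^2X,G]$ and $[\Sigma^4X,G]$ are
finite. Let $\Gamma$ be the cokernel of
$a^*\colon[\Sigma^3X,G]^r\to[\Sigma^4X,G]$, and let $J\subset\Gamma$ be the
image of $[\Sigma X,G]$ under $\partial_1$. By the exact sequence for
$\Psi_k$, the order of $[X,\G_k(M)]$ is $|\Gamma/kJ|$ times a constant
independent of $k$. So the homotopy type determines $|kJ|$, and hence the
greatest common divisor of $k$ with the exponent of $J$. For the complex in
Lemma~\ref{known}, Theorem~\ref{upper} shows that this exponent is $d(M)$ or
$d(M)/2$.

It remains to show, for $p=2$, that $\G_k(M)\simeq\G_0(M)$ implies
$d(M)\mid k$. Taking $X=S^{2n-2}$ gives $kJ=0$, so evaluation $\G_k(M)\to G$
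is an isomorphism on $\pi_{2n-1}$ modulo torsion. Hence the composite
$G\to\G_0(M)\simeq\G_k(M)\to G$ has odd degree on the indecomposables in
$H^{2n-1}(G)$. Its restriction to $\Sigma\C P^{n-1}$ defines a class
$\sum a_r(L^r-1)\in K(\C P^{n-1})_{(2)}$, so its degree on the
indecomposables in $H^{2j-1}(G)$ is $\sum a_rr^{j-1}$. These numbers have the
same parity for all $j\geq2$, so the composite is an equivalence. Thus
evaluation has a section, and $k\partial_1$ lifts through $a^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{types}]
By Lemma~\ref{known} and Theorem~\ref{upper}, $\partial_1$ has order $N$ or
$2N$. Almost every $2$-adic integer is admissible, so by Theorem~\ref{lower}
the closure of $\mathcal E$ has measure zero. Being compact, it is covered by
finitely many residue classes of arbitrarily small total density. This
proves~(a). If $M$ is not spin then $d(M)$ divides $N$, with equality if $n$
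is even or $\partial_1$ has order $2N$. Now Proposition~\ref{classify}
gives (b) and~(c).
\end{proof}

\section{An upper bound on the order of $\partial_1$}\label{sec:upper}

It is enough to prove Theorem~\ref{upper} for $U=U(n)$. Let $V_m$ be the space
of linear isometries $\C^2\to\C^m$, based at the inclusion $u_0$ of the last
two coordinates, and put $W=V_{n+2}=U(n+2)/U$. Let $q\colon U\to V_n$ and
$w\colon U\to S^{2n-1}$ be the projections, and let
$\iota\colon S^{2n+1}=U(n+1)/U\to W$ be the inclusion. A map to $W$ is
\emph{liftable} if it lifts to $U(n+2)$, that is, if it becomes null homotopic
in $BU(n)$. Let $\mathcal R$ be the quotient of $[\Sigma^4U,BU(n)]$ by the
$\eta$-multiples. Each map $\Sigma^4U\to W$ has a class in $\mathcal R$.

\subsection{Linear maps}
Let $K\subset\C^2$ be the tautological line over $\C P^1$ and $H$ its dual.
Let $\Lambda_m=S^{2m-3}\cup e^{2m-1}$ be the spectrum of sections over
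$\C P^1$ of $\Sigma^{-1}S^{\Hom(K,\C^m)}$. For $u\in V_m$, the path
$((1-t)u_0+tu)|_K$ begins and ends away from zero. This defines a stable map
$\theta\colon V_m\to\Lambda_m$, the dual form of the retraction onto the first
summand in Miller's splitting~\cite{M,Cr}. The Euler class of $H\otimes E$ is
$c_m(E)+c_1(H)c_{m-1}(E)$, so the two cells pull back to the cohomology
suspensions of $c_{m-1}$ and $c_m$. The remaining cell of $V_m$ has dimension
$4m-4$. Therefore $[X,W]\cong\{X,\Lambda_{n+2}\}$ when $\dim X\leq4n$.

If $\dim Y\leq4$, a stable map $\gamma\colon Y\wedge\Lambda_n\to\Lambda_{n+2}$
thus determines a class $g\colon Y\wedge V_n\to W$ with
$\theta g=\gamma(1\wedge\theta)$. We call $g(1\wedge q)\colon Y\wedge U\to W$
\emph{linear}. For $Y=S^4$, the degrees $a$ and $b$ of $\gamma$ on the top and
bottom cells determine the linear map up to $\iota\eta^2\Sigma^4w$, which is
an $\eta$-multiple. So we may denote its class in $\mathcal R$ by $[a,b]$.
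This is additive in $(a,b)$. Since $\theta$ respects complex conjugation,
precomposing with $A\mapsto\bar A$ changes $[a,b]$ into $(-1)^n[a,-b]$.

\begin{lemma}\label{linear}
Let $(Y,Y_0)$ be a finite $CW$-pair of dimension at most $4$, with Hermitian
bundles $L$, $Q$ of ranks $1$, $2$ and an isometry
$(L\otimes\C^n)\oplus Q\cong\C^n\oplus\C^2$. Suppose that the last summand
$\C^2$ lies in $(L\otimes u_0\C^2)\oplus Q$, and equals $Q$ over $Y_0$. Then
the action of $U$ on $L\otimes\C^n$ defines a linear map
$(Y/Y_0)\wedge U\to W$.
\end{lemma}

\begin{proof}
Let $\beta_y$ and $\alpha_y$ be the components of
$\C^2\to(L_y\otimes\C^2)\oplus Q_y$. The map sends $(y,A)$ to the frame
$(u\beta_y,\alpha_y)$, where $u=q(A)$. Its composite with $\theta$ is
represented by
\[\bigl(((1-t)u_0+tu)\beta_y|_K,\ \alpha_y|_K\bigr).\]
This can vanish only where $\alpha_y|_K=0$. Near that set $\beta_y$ carries
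$K$ isomorphically to $L_y\otimes K'$ for a line $K'\subset\C^2$. So the class
is obtained from $\theta(u)$ by pulling back along $(y,K)\mapsto K'$, smashing
with the section $\alpha_y|_K$, and extending by the basepoint. Together these
operations define a map of spectra
$(Y/Y_0)\wedge\Lambda_n\to\Lambda_{n+2}$.
\end{proof}

We apply this twice. First let $(Y,Y_0)=(D^4,S^3)$ consist of quaternions $y$,
regarded as $2\times2$ matrices, and take $L$ and $Q$ trivial. Use the matrix
$g_y=\left(\begin{smallmatrix}\bar y&r\\-r&y\end{smallmatrix}\right)$,
$r=\sqrt{1-|y|^2}$, on the last four coordinates. Here $y\mapsto\alpha_y|_K$
is an isomorphism $\R^4\to\Hom(K,\C^2)$ and $\beta_0=1$, so the degrees are
$(1,1)$ for a suitable orientation. Over the disc the map lifts to
$g_y^{-1}Ag_yA^{-1}$, which is the commutator $yAy^{-1}A^{-1}$ on the
boundary. Thus, as in Bott~\cite{B},
\begin{equation}\label{bott}
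\partial_1=\pm[1,1].
\end{equation}

Next let $Y=\C P^2$, with $Y_0$ a point and $L$ the hyperplane bundle. For
dimensional reasons $L\otimes\C^{n-2}$ embeds in $\C^n$, with complement $Q'$
say, and $L\otimes\C^2$ embeds in $Q'\oplus\C^2$, with complement $Q$. We
obtain a liftable linear map $\varphi\colon\C P^2\wedge U\to W$. If $E$ is the
canonical bundle over $\Sigma U$ and $l=c_1(L)$, then
\[c\bigl((L\otimes E)\oplus Q\bigr)=1+\sum_jc_j(E)(1+l)^{-j}.\]
So on the top cell of $\C P^2$ the degrees of $\varphi$ are $\binom{n+1}2$ and
$\binom n2$. Its restriction to $S^2\wedge U$ is $\iota\nu(1\wedge w)$, where
$\nu\colon S^2\wedge S^{2n-1}\to S^{2n+1}$ has degree $-n$.

\subsection{A correction term}
Let $U'=U(n-1)$. It acts on the real bundle
$\zeta(k,l)=(H^k\otimes\C^{n-1})\oplus H^l\oplus\R$ over $S^2$. If $(n-1)k+l$
is even, this bundle has a trivialization extending the standard one at the
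basepoint, unique up to homotopy. Dividing the action by the constant action
gives a map $\delta(k,l)\colon U'\to\Omega^2SO(2n+1)$. Connected sum of
bundles shows that $\delta(k,l)$ is additive in $(k,l)$, and $\delta(0,2)=0$
since $H^2\oplus\R$ is trivial. So for $\delta=\delta(1,1-n)$ we have
$\delta(2,2)=2\delta$.

Let $\sigma\colon(I^{2n-1},\partial I^{2n-1})\to(U,U')$ generate
$\pi_{2n-1}(U,U')$. The map $(v,A')\mapsto\sigma(v)A'$ identifies the cofibre
of $U'\to U$ with $\Theta=S^{2n-1}\wedge U'_+$. Let $c\in\mathcal R$ be the
class of
\[\Sigma^4U\longrightarrow\Sigma^4\Theta\longrightarrow S^{2n+3}\wedge U'
\xrightarrow{J(\delta)}S^{2n+1}\xrightarrow{\ \iota\ }W,\]
where $J$ is the $J$-homomorphism. Complex conjugation, together with $(-1)^n$
on $\R$, is an orientation preserving isomorphism
$\kappa\colon\zeta(k,l)\to\zeta(-k,-l)$ carrying the action of $\bar A$ to
that of $A$. So conjugation on $U'$ changes $\delta$ into $-\delta$. It has
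degree $(-1)^n$ on $S^{2n-1}$, so precomposition with $A\mapsto\bar A$ changes
$c$ into $(-1)^{n+1}c$.

\begin{lemma}\label{rel1}
For some sign, $[n(n+1),n(n-1)]=\pm nc$ and $[n(n+1),-n(n-1)]=\mp nc$.
\end{lemma}

\begin{proof}
The second equation follows from the first by conjugation. Let
$Y=S^2\times S^2$, let $\nu_1,\nu_2\colon Y\wedge S^{2n-1}\to S^{2n+1}$ be the
two pullbacks of $\nu$, and put $\varphi_0=\iota(\nu_1+\nu_2)(1\wedge w)$.
Pulling $\varphi$ back along the degree two map $Y\to\C P^2$ gives a liftable
map $\varphi_0+D$. Here $D$ is linear of degrees $(n(n+1),n(n-1))$, and it is
added using the coaction $Y\to Y\vee S^4$.

We construct a second liftable map. Over $S^2$, isometries
$H\oplus H^{-n}\cong H^{1-n}\oplus\C$ and
$(H\otimes\C^{n-1})\oplus H^{1-n}\cong\C^n$, standard at the basepoint,
combine to give $(H\otimes\C^n)\oplus H^{-n}\cong\C^{n+1}$. Let
$\tau(y,A)\in U(n+1)$ be the resulting action of $A$, multiplied on the right
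by $A^{-1}$. If $e$ is the last basis vector, then $\tau(y,A)e$ depends only
on $y$ and $w(A)$. By the Chern class formula above we may take it to be
$\nu(y,w(A))$. On $S^2\times U'$, the map $\tau$ takes values in $U$ and
represents $\delta$. Put
\[\varphi_1(y_1,y_2,A)=\tau(y_1,A)\tau(y_2,A)e.\]
Then $\iota\varphi_1$ is liftable. Also $\varphi_1$ factors through
$Y\wedge\Theta$, where it is given by
$\tau(y_1,\sigma(v)A')\,\nu(y_2,w\sigma(v))$.

Deform the two occurrences of $\sigma$ independently, through maps of pairs,
until the first is $1$ on the right half of the cube and the second is $1$ on
the left half. This gives $\varphi_1=\nu_1+\tau(y_1,A')\nu_2$ in the abelian
group $[Y\wedge\Theta,S^{2n+1}]$. By the definition of $J$, the difference
$\tau(y_1,A')\nu_2-\nu_2$ is the pinch onto the top cell of $Y$ followed by
$\pm nJ(\delta)$.

So the two liftable maps differ by the coaction of a map $\Sigma^4U\to W$ of
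class $[n(n+1),n(n-1)]\mp nc$. The pinch
$[\Sigma^4U,BU(n)]\to[Y\wedge U,BU(n)]$ has trivial kernel, because the
attaching map for the top cell of $Y$ suspends trivially. Hence this class is
zero.
\end{proof}

\begin{lemma}\label{rel2}
We have $n(n+1)c=0$.
\end{lemma}

\begin{proof}
The frames $u$ with $\operatorname{rank}(u-u_0)\leq1$ form the two-cell
skeleton $W_0$ of $W$. It is the Thom space of
$\zeta(1,1)=(H\otimes\C^n)\oplus\R$, and left multiplication by $U$ is the
linear action on this bundle. Deform $\varphi$, as a map on
$\C P^2\wedge V_n$, into $W_0$. The map
$\varphi'(y,A)=A\bar A^{-1}\varphi(y,A)$ is also liftable.

Follow $\kappa$ by an isomorphism $\zeta(-1,-1)\cong\zeta(1,1)$ which is the
identity at the basepoint. The resulting automorphism $\tilde\kappa$ is
homotopic to the identity, since $\pi_2(SO(2n+1))=0$. So the action of
$A\bar A^{-1}$ is homotopic to $A\tilde\kappa\bar A^{-1}\tilde\kappa^{-1}$,
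which is the identity over the basepoint. Concentrating it on a disc gives
$\delta'\colon U\to\Omega^2SO(2n+1)$. On $U'$ this compares the actions on
$\zeta(1,1)$ and $\zeta(-1,-1)$, so $\delta'|_{U'}=\delta(2,2)=2\delta$.

The action $U_+\wedge W_0\to W_0$ of $\delta'$ is the projection, altered by
$\iota J(\delta')$ through the coaction $W_0\to W_0\vee S^{2n+3}$. The map
$\varphi$ is compatible with this coaction and that of $\C P^2$, by means of
$\binom{n+1}2\Sigma^4w$. Indeed, as $\dim(\C P^2\wedge V_n)=4n$, this can be
checked after projecting to each wedge summand, where it follows from
linearity. Finally, $A\mapsto w(A)\wedge A$ factors through $\Theta$, where it
is homotopic to the inclusion $S^{2n-1}\wedge U'_+\to S^{2n-1}\wedge U_+$
because the cube is contractible.

Therefore $\varphi'$ differs from $\varphi$ by the coaction of a map of class
$\pm2\binom{n+1}2c$. Both maps are liftable, and the kernel of
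$[\Sigma^4U,BU(n)]\to[\C P^2\wedge U,BU(n)]$ consists of the
$\eta$-multiples.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
By Lemmas~\ref{rel1} and~\ref{rel2},
\[[N,N]=n[n(n+1),n(n-1)]-[n(n+1),-n(n-1)]=\pm n(n+1)c=0.\]
Now apply~(\ref{bott}).
\end{proof}

\section{The bilinear form associated to a null homotopy}\label{sec:form}

Put $y=e^z-1$, and write $f_j$ for the coefficient of $z^j$ in a Laurent
series $f$.

\begin{proposition}\label{form}
Suppose that $N\partial_1=0$. Then there are integers $b_{ij}$, for
$1\leq i,j\leq n$, and a finite sum $\rho(m)=\sum_{r\geq1}a_rr^{m-1}$ with
$a_r\in\Z$, such that the following hold:
\begin{enumerate}
\item for all $f,g\in y^{-n}\Z[[y]]$,
\[\sum_{i,j}b_{ij}f_{-i}g_{-j}z^{-i-j-2}\in\Z((y))+z^{-n}\Q[[z]];\]
\item $\rho(n)=n-1$ and $\rho(n-1)=n+1$;
\item if $R(m)=m(m+1)\rho(m)$ and $i+j\geq n-1$, then
\[b_{ij}+b_{ji}\equiv R(i)+R(j)-R(i+j)\mod\tbinom{i+j}i.\]
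\end{enumerate}
\end{proposition}

\begin{proof}
The group $U$ is the product of $SU(n)$ and a circle commuting with $SU(2)$,
so $N\langle i,1\rangle$ also vanishes on $U$. Equivalently, there is a rank
$n$ bundle $\xi$ over $S^4\times\Sigma U$ which has $c_2=\pm N$ on $S^4$ and
restricts to $E$ on $\Sigma U$.

Let $A\subset F$ consist of the $g\in U$ for which $g-1$ has rank at most $1$
and at most $2$ respectively. Then $A=\Sigma(\C P^{n-1}_+)$, and $F/A$ has
$\binom n2$ cells, all even~\cite{M}. Let $P$ be the mapping cone of the Hopf
construction $A*A\to\Sigma F$ on the multiplication. It maps to the projective
plane of $U$, so $E$ extends over $P$. The product of two reduced classes from
$BU(n)$ is, up to a fixed sign, the image of their external product on
$P/\Sigma F=\Sigma A\wedge\Sigma A$ (see~\cite{BT}).

Put $\bar c_i=(-1)^ic_i(E)$. The kernel of
$\widetilde H^*(\Sigma A\wedge\Sigma A)\to H^*(P)$ has rank at most $\binom n2$
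and contains the antisymmetric tensors. So $H^{\rm even}(P;\Q)$ has the basis
$1$, $\bar c_i$, $\bar c_i\bar c_j$ $(i\leq j)$, and triple products vanish.
The same cofibration shows that $K(P)$ is spanned by $1$, the $K$-theory Chern
classes $\gamma^i=\gamma^i(E-n)$, and their pairwise products.

The bundles $\xi$ and $E$ give a rank $n$ bundle over
$Z=(S^4\times\Sigma F)\cup P$. Since
$(S^4\times P)/Z=S^4\wedge\Sigma A\wedge\Sigma A$ has even cells, it extends
stably. We obtain a map of pairs
\begin{equation}\label{pairs}
(S^4\times P,Z)\longrightarrow(BU(m),BU(n))
\end{equation}
for large $m$. Its stable class is $E+\omega v$, where $v\in K(P)$ and
$\omega$ generates $\widetilde K(S^4)$. Put $u=\ch\omega$, and choose the sign
of $\omega$ so that $v$ has rank $N$.

\emph{Integrality.} In terms of the Chern roots $x_r$ on $BU(m)$, let
$\chi(z)=\prod(1-x_r/z)$. Then
\begin{equation}\label{unit}
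\sum_i(-1)^i\ch(\gamma^i)y^{-i}=\prod_r\frac{e^z-e^{x_r}}{e^z-1}
=\chi(z)\,\varepsilon(z),
\end{equation}
where $\varepsilon(z)-1$ is a power series in $z$ with coefficients of positive
cohomological degree. Modulo terms with a pole of order at most $n$, it
follows that
\begin{equation}\label{relative}
\sum_{i>n}(-1)^i\ch(\gamma^i)y^{-i}\equiv
\varepsilon(z)\sum_{i>n}(-1)^ic_iz^{-i}.
\end{equation}
The classes $\gamma^i$ and $c_i$ with $i>n$ lift uniquely to the pair
$(BU(m),BU(n))$, and~(\ref{relative}) holds there. Pull it back
along~(\ref{pairs}). Classes of positive degree annihilate
$H^*(S^4\times P,Z)$, so $\varepsilon(z)$ acts as $1$. The right side becomes
\[u\sum b_{ij}\,\bar c_i\otimes\bar c_j\,z^{-i-j-2}\]
for integers $b_{ij}$, which are zero if $i+j+2\leq n$.

For $f\in y^{-n}\Z[[y]]$, consider the functional $\bar c_i\mapsto f_{-i}$ on
$\widetilde H^*(\Sigma A;\Q)$. Products vanish on $\Sigma A$, so
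by~(\ref{unit}) the series $\sum\bar c_iz^{-i}$ and
$\sum(-1)^i\ch(\gamma^i)y^{-i}$ have the same polar part there. The functional
therefore sends $(-1)^i\ch(\gamma^i)$ to the coefficient of $y^{-i}$ in $f$,
and so is integral on $\ch\widetilde K(\Sigma A)$. Applying the functionals of
$f$ and $g$ to~(\ref{relative}) proves~(a).

\emph{The symmetric part.} Write $\log\chi_E=\sum\ell_mz^{-m}$, so that
\[\ell_m=-(m-1)!\ch_m(E)=\bar c_m-\tfrac12\sum_{i+j=m}\bar c_i\bar c_j.\]
The coefficient of $u$ in $\chi_{E+\omega v}$ is
$-\chi_E\sum_{m\geq0}(m+1)!\ch_m(v)z^{-m-2}$. Let $\lambda^r$ and $\psi^r$ be
the exterior powers and Adams operations of $E-n$. Then $v$ is the sum of
$N+\sum a_r(-1)^{r-1}\lambda^r$, with $a_r\in\Z$, and an integral combination
of products $\lambda^a\lambda^b$. We have
\[(-1)^{r-1}\lambda^r=\frac{\psi^r}r-\frac12\sum_{a+b=r}
\frac{\psi^a}a\frac{\psi^b}b,\qquad
\ch_m\Bigl(\frac{\psi^r}r\Bigr)=-\frac{r^{m-1}\ell_m}{(m-1)!}.\]
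So the coefficient of $u$ is
\[\Bigl(1+\sum\bar c_iz^{-i}\Bigr)\Bigl(-Nz^{-2}+\sum R(m)\ell_mz^{-m-2}
+\sum q_{ij}\bar c_i\bar c_jz^{-i-j-2}\Bigr),\]
where $q_{ij}+q_{ji}$ is a multiple of $(i+j+1)!/((i-1)!(j-1)!)$, and hence of
$\binom{i+j}i$. The terms with a pole of order greater than $n$ vanish on $Z$.
The linear ones give $R(n)=R(n-1)=N$, which is~(b). The quadratic ones
give~(c), after changing the sign of all the $b_{ij}$ if necessary.
\end{proof}

\section{Homogeneous functionals on the $2$-adic disc}\label{sec:disc}

Change variables to $s=z/2$ and $x=y/2$. Then $s=\frac12\log(1+2x)$ and
$\Z_2[[s]]=\Z_2[[x]]$. From now on $f_j$ denotes the coefficient of $s^j$. Let
$\T\subset\Z_2[[x]]$ be the ring of series in $x$ whose coefficients tend to
zero. We have $s\in x\T$ and $s\equiv x+x^2\pmod2$. Since $\log(-1)=0$, the
substitution $x\mapsto-1-x$ fixes $s$.

For $\alpha\in\Z_2$ let $s^\alpha$ be a formal symbol, and put
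$x^\alpha=s^\alpha(x/s)^\alpha$. For $f=x^\alpha F(x)\in x^\alpha\T$, define
its expansion at $x=-1$ by
\[f^\dagger=(1+x)^\alpha F(-1-x)\in\Z_2[[s]].\]
Let $S$ be the substitution $s\mapsto(1+t)s$, with $t$ an indeterminate. Then
\[Sx=x+(1+2x)\tfrac12(e^{2ts}-1)\in x(1+t\T[[t]]).\]
Thus $S$ maps $x^\alpha\T$ to $x^\alpha\T[[t]]$. The substitution
$x\mapsto-1-x$ takes $Sx$ to $-1-Sx$, so $S$ commutes with $\dagger$.

\begin{lemma}\label{rigid}
Let $\alpha$ be admissible and $d\geq0$. Let
$\lambda\colon x^\alpha\T\times x^\alpha\T\to\Z_2$ be $\Z_2$-bilinear, with
$\lambda(Sf,Sg)=(1+t)^d\lambda(f,g)$. Then there are $c_{pq}\in\Z_2$ such that
\[\lambda(f,g)=\sum_{p+q=d}c_{pq}f^\dagger_pg^\dagger_q.\]
\end{lemma}

\begin{proof}
The forms on the right satisfy the hypothesis. It therefore suffices to prove
the formula modulo $2$, for we can then subtract, divide by $2$ and repeat.
There are finitely many choices of the $c_{pq}$ modulo $2$. So it suffices to
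find one which works on the pairs $(x^a,x^b)$ with $a,b$ in a given finite
subset of $\alpha+\Z_{\geq0}$. By admissibility there is a power $Q$ of $2$
and an $\alpha'\in\Z_2$ such that each exponent in this subset has the form
\[a=8Q\alpha'+a_0,\qquad d<a_0<Q.\]

Work modulo $2$, where $x=s+x^2$. Every $x^m$ with $0\leq m\leq Q$ is a linear
combination of the $s^j$ and $s^jx^Q$ with $0\leq j<Q$. This follows by
induction on $Q$, by squaring and using $x^{2m+1}=sx^{2m}+x^{2m+2}$. Write
\[x^{a_0}=\sum_{j<Q}(c_j+c_j'x^Q)s^j.\]
Reduction modulo $x^Q$ shows that $c_j=0$ for $j<a_0$. Substituting $-1-x$ for
$x$ then shows that $c'_j=(x^a)^\dagger_j$ for $j<a_0$. Now insert
\[x^Q=s^Q+s^{2Q}+s^{4Q}+x^{8Q},\]
and do the same for $x^b$. This expands $\lambda(x^a,x^b)$ into terms
$\lambda(s^{j+Qm}F,s^{j'+Qm'}F')$, where $j,j'<Q$, $m,m'\in\{0,1,2,4\}$, and
$F,F'$ are $2$-adic powers of $x^{8Q}$. All the arguments lie in $x^\alpha\T$.

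Since $S$ fixes $F$ and $F'$ modulo $t^{8Q}$, such a term vanishes unless
\[j+j'+Q(m+m')\equiv d\pmod{8Q}.\]
This requires $j+j'=d$ or $j+j'=d+Q$. The latter would force $m+m'=7$, which
is impossible. So only terms with $j+j'=d$ remain. Each is
$(x^a)^\dagger_j(x^b)^\dagger_{j'}$ times a constant independent of $a$ and
$b$.
\end{proof}

\section{The limiting form}\label{sec:limit}

Suppose that $\alpha$ is admissible and that there is a sequence of integers
$n$ with $N\partial_1=0$ and $-n\to\alpha$. As $\alpha\notin\Z$, we have
$n\to\infty$. Choose $b_{ij}$ and $\rho$ for each $n$ as in
Proposition~\ref{form}. After passing to a subsequence, the limits
\[\beta(\alpha+p,\alpha+q)=\lim_nb_{n-p,n-q}\in\Z_2\]
exist for all $p,q\geq0$. Define $B$ termwise by
$B(s^a,s^b)=\beta(a,b)s^{a+b-2}$. We claim that for
$a,b\in\alpha+\Z_{\geq0}$,
\begin{equation}\label{int}
B(x^a,x^b)=x^{a+b-2}h_{ab}(x),\qquad h_{ab}\in\Z_2[[2x]].
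\end{equation}
Each coefficient of $h_{ab}$ is a finite combination of values
$\beta(a+p,b+q)$, with coefficients in $\Q[a,b]$. It is therefore the limit of
the corresponding coefficients for the forms
$B_n(f,g)=\sum b_{ij}f_{-i}g_{-j}s^{-i-j-2}$. For large $n$ these have the
required integrality by Proposition~\ref{form}(a), since $2x=y$.

\begin{lemma}\label{mahler}
The function $\beta$ extends continuously to $\Z_2^2$, with
\[\beta(a,b)=\sum_{k,l\geq0}e_{kl}\binom ak\binom bl,\qquad
e_{kl}\in\Z_2\cap2^{k+l-2}\Z_2.\]
The extension satisfies~{\rm(\ref{int})} for all $a,b\in\Z_2$.
\end{lemma}

\begin{proof}
By~(\ref{int}), $B$ maps $x^\alpha\T\times x^\alpha\T$ to $x^{2\alpha-2}\T$.
Also $B(Sf,Sg)=(1+t)^2SB(f,g)$. So Lemma~\ref{rigid}, with $d=k+2$, applies to
the coefficient of $s^k$ in $B(f,g)^\dagger$. Taking $f=x^a$ and $g=x^b$ gives
\[h_{ab}(-1-x)=(1+x)^{2-a-b}\sum_{p+q\geq2}c_{pq}
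\bigl((1+x)^a\bigr)_p\bigl((1+x)^b\bigr)_q\,s^{p+q-2}.\]
The coefficient of $x^k$ on the right is a polynomial $\pi_k(a,b)$ of total
degree at most $k+2$. The left side lies in $\Z_2[[2x]]$, so $\pi_k$ takes
values in $2^k\Z_2$ on a dense subset of $\Z_2^2$, and hence everywhere. Its
coefficients in the binomial basis are therefore divisible by $2^k$. Setting
$x=-1$ gives $\beta(a,b)=h_{ab}(0)=\sum(-1)^k\pi_k(a,b)$, which is the
asserted expansion. The last statement follows by continuity.
\end{proof}

The forms $B_n$ involve only the polar parts of their arguments. This is
reflected in zeros of the extended function.

\begin{lemma}\label{zeros}
The following hold:
\begin{enumerate}
\item $\beta(0,0)=\beta(1,0)=\beta(0,1)=0$;
\item $\beta(0,\alpha)=\beta(1,\alpha)=\beta(\alpha,0)=\beta(\alpha,1)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~(\ref{int}), $B$ maps $\T\times\T$ to $x^{-2}\T$. Apply this to $s^a$ and
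$s^b$ with $a,b\geq0$ and $a+b<2$. We get $\beta(a,b)x^2\in s\T$, and $s$
vanishes at $x=-1$. This proves~(a).

For~(b) it is enough, by symmetry, to treat the first two values. Fix
$k\geq1$. Choose $r$ with $2^r>4k+4$ such that
$\alpha\equiv m\pmod{2^{r+k+1}}$ for an integer $2\leq m<2^r$. Take $n$ far
along the sequence, and consider $D=B-B_n$ on $x^{-n}\Z_2[[x]]$. Thus
\[D(f,g)=\sum_{i,j\leq n}D_{ij}f_{-i}g_{-j}s^{-i-j-2},\]
where $D_{ij}\in\Z_2$, and $D_{ij}=\beta(-i,-j)$ if $i\leq0$. Modulo
$s^{-n}\Q_2[[s]]$ we have
$D(x^{p-n},x^{q-n})=x^{p+q-2n-2}\sum h_j(2x)^j$ with $h_j\in\Z_2$. For fixed
$p,q,j$, the coefficient $h_j$ tends to zero along the sequence. Hence, for
$n$ far enough along,
\begin{equation}\label{small}
D(f,g)_{-n-1}\equiv D(f,g)_{-n-2}\equiv0\pmod{2^k}
\end{equation}
whenever $x^nf$ and $x^ng$ are polynomials over $\Z_2$ of degree at most
$m+1$. We take
\[f=x^{-n}(c_0+c_1x),\qquad g=x^{-n}(1+x)^m(1+2x).\]

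Write $f^*(x)=f(-1-x)$. Then $f^*$ is regular at $x=0$, and $f+f^*$ is a
Laurent polynomial over $\Z_2$ in $X=x(1+x)=\frac14(e^{4s}-1)$. Note that
$X^{-l}\in s^{-l}\Z_2[[2s]]$. As $f+f^*$ has degree at most $1-n$ at
$x=\infty$, it involves only powers $X^{-l}$ with $2l\geq n-1$. So, modulo
$2^k$, the series $f$ is $-f^*$ plus terms in $s^{-i}$ with $i>(n-1)/2-k$.

For $g$ there is more cancellation. Since $2^{r+k+1}$ divides $n+m$,
\[g+g^*=g\cdot\bigl(1-(1+1/x)^{-n-m}\bigr),\]
and $\binom{-n-m}j\equiv0\pmod{2^k}$ for $1\leq j\leq2^{r+1}$. Thus $g+g^*$
has degree less than $-n-2^r$ at infinity modulo $2^k$. So, modulo $2^k$, the
series $g$ is $-g^*$ plus terms in $s^{-j}$ with $j>(n+2^r)/2-k$. Moreover
$s^2$ divides $g^*$, and $g_{-n}=1$.

The two lower bounds on $i$ and $j$ add up to more than $n$. Therefore
(\ref{small}) reduces to
\[\beta(1,-n)f_1+\beta(0,1-n)f_0g_{1-n}\equiv0,\qquad
\beta(0,-n)f_0\equiv0\pmod{2^k}.\]
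We can choose $c_0,c_1$ to make $(f_0,f_1)$ congruent to $(0,1)$ or to
$(1,0)$. Passing to the limit, $\beta(1,\alpha)$ and $\beta(0,\alpha)$ are
divisible by $2^k$, and $k$ was arbitrary.
\end{proof}

\begin{lemma}\label{cong}
Let $\mu=e_{11}+\frac12e_{21}\in\Z_2$. For $a,b\in\Z_2$ and $v\in2\Z_2$ the
following hold:
\begin{enumerate}
\item $\beta(a+v,b)-\beta(a,b)-\beta(a+v,0)+\beta(a,0)\equiv vb\mu\pmod{2v}$;
\item $\beta(a+2,b+2)-\beta(a+2,b)-\beta(a,b+2)+\beta(a,b)\equiv4\mu\pmod8$.
\end{enumerate}
\end{lemma}

\begin{proof}
The difference $\binom{a+v}k-\binom ak=\sum_{j=1}^k\binom vj\binom a{k-j}$
lies in $2^{-\lfloor\log_2k\rfloor}v\Z_2$. By Lemma~\ref{mahler}, only
$(k,l)=(1,1)$ and $(2,1)$ contribute to the left side of~(a) modulo $2v$. They
contribute $e_{11}vb$ and $\frac12e_{21}vb(2a+v-1)$, which proves~(a).

In the same way the left side of~(b) is congruent to $4\mu+2e_{12}+e_{22}$
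modulo $8$. To evaluate the last two terms, return to the variable $z$ and put
$B'(z^a,z^b)=\beta(a,b)z^{a+b-2}$. By~(\ref{int}), $B'$ preserves $\Z_2((y))$.
So $B'(f,g)h\,dz$ has residue in $\Z_2$ for
\begin{gather*}
f=\frac{y^2}{1+y}=z^2+\frac{z^4}{12}+O(z^6),\qquad
g=\frac1y=\frac1z-\frac12+\frac z{12}+O(z^3),\\
h=\frac{(1+y)^2}{y^3}=\frac1{z^3}+\frac1{2z^2}-\frac1{24}+O(z).
\end{gather*}
The residue is
$\frac1{24}\bigl(\beta(4,-1)-\beta(2,-1)+\beta(2,1)-\beta(4,0)\bigr)$. By
Lemma~\ref{mahler} the bracket is congruent to $e_{01}+2e_{12}+e_{22}$ modulo
$8$, and $e_{01}=0$ by Lemma~\ref{zeros}(a). Hence
$2e_{12}+e_{22}\equiv0\pmod8$.
\end{proof}

\section{The proof of Theorem~\ref{lower}}\label{sec:proof}

Keep the assumptions of Section~\ref{sec:limit}. We obtain a contradiction by
comparing the last two lemmas with the symmetric part of the forms $B_n$.

\begin{lemma}\label{values}
The following hold:
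\begin{enumerate}
\item $\mu\equiv\alpha+1\pmod2$;
\item if $\alpha$ is odd, then
$\beta(\alpha,\alpha)\equiv\alpha-1\pmod{2(\alpha-1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\alpha\notin\Z$, the expansion of $-\alpha$ has infinitely many zeros
and infinitely many ones. So for fixed $p,q$ the number of carries in adding
$n-p$ and $n-q$ tends to infinity. By Kummer's theorem the modulus in
Proposition~\ref{form}(c), for $(i,j)=(n-p,n-q)$, tends to zero in $\Z_2$. The
contributions of even $r$ to the values of $\rho$ below also tend to zero.

Apply Lemma~\ref{cong}(b) with $a=b=\alpha$ and double it. For $n$ far along
the sequence, Proposition~\ref{form}(c) gives
\[8\mu\equiv-\bigl(R(2n)-2R(2n-2)+R(2n-4)\bigr)\pmod{16}.\]
If $r$ is odd, the second difference with step $2$ of $m(m+1)r^{m-1}$ is
congruent to $8$ modulo $16$. So
$\mu\equiv\sum_{r\text{ odd}}a_r\equiv\rho(n)=n-1\pmod2$, proving~(a).

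If $\alpha$ is odd then eventually $n$ is odd and $n+1$ has the same $2$-adic
valuation as $\alpha-1$. Work in $\Z_2$ modulo $2(n+1)$. For odd $r$ we have
$r^{n+1}\equiv1$, so $\rho(2n)\equiv\rho(n-1)=n+1$. Also $R(n)=N\equiv0$.
Therefore
\[b_{nn}\equiv R(n)-n(2n+1)\rho(2n)\equiv n+1,\]
and~(b) follows in the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Suppose such a sequence exists, and note that $\alpha\neq0,1$.

If $\alpha$ is even, apply Lemma~\ref{cong}(a) with $a=0$, $b=1$ and
$v=\alpha$. The left side is zero by Lemma~\ref{zeros}, so $\mu$ is even. This
contradicts Lemma~\ref{values}(a).

If $\alpha$ is odd, apply it with $a=1$, $b=\alpha$ and $v=\alpha-1$. The left
side is $\beta(\alpha,\alpha)$ by Lemma~\ref{zeros}, and $\mu$ is even by
Lemma~\ref{values}(a). So $2(\alpha-1)$ divides $\beta(\alpha,\alpha)$. This
contradicts Lemma~\ref{values}(b).
\end{proof}

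\end{document}
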